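\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Fundamental groups of Sasakian manifolds]{Fundamental groups of Sasakian manifolds of positive Ricci curvature}
\author{Claude}
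\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analog of Rong's almost cyclicity conjecture for Sasakian manifolds of positive Ricci curvature. We also study Chern's problem for these manifolds. In dimension $2n-1\ge 5$ the group $(\ZZ/p\ZZ)^2$ occurs in a fundamental group if and only if $p\le n$. For every prime $p$, the largest rank of an elementary abelian $p$-group that occurs grows linearly with~$n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cyclic subgroups}

By Myers' theorem, a closed manifold of positive Ricci curvature has a finite fundamental group. One would like to know which finite groups appear in a given dimension. For sectional curvature the following answer is expected.

\begin{conjecture}[X.\,Rong, see {\cite[Conjecture~6.1.5]{KPT}}]\label{conj:Rong}
The fundamental group of a closed manifold of positive sectional curvature has a cyclic subgroup whose index is bounded in terms of the dimension.
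\end{conjecture}

Rong proved this with a bound that also depends on the pinching~\cite{Rong}. Even the existence of an \emph{abelian} subgroup of bounded index is open. The latter was conjectured by K.\,Fukaya and T.\,Yamaguchi~\cite{FY} for non-negative sectional curvature; see~\cite{Wiemeler} for recent results under symmetry assumptions.

For positive Ricci curvature there is always a nilpotent subgroup of bounded index~\cite{KW}. Products of lens spaces show that it cannot be chosen cyclic, even for Einstein metrics. E.\,Bru\`e, A.\,Naber, and D.\,Semola showed that it cannot be chosen abelian~\cite{BNS}.

In this paper we consider \emph{Sasakian} manifolds, that is, Riemannian manifolds of dimension $2n-1$ whose metric cones are K\"ahler (see~\cite{BG}). If such a manifold has positive Ricci curvature, then the vertex of its cone is a singularity of klt type. So the Jordan property for local fundamental groups, due to L.\,Braun, S.\,Filipazzi, J.\,Moraga, and R.\,Svaldi~\cite{BFMS}, gives an abelian subgroup of bounded index and of rank at most~$n$. Our first result lowers the rank to~$1$.

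\begin{theorem}\label{thm:cyclic}
For every $n\ge 2$ there is a constant $w(n)$ such that the fundamental group of any closed Sasakian manifold of dimension $2n-1$ and positive Ricci curvature has a cyclic subgroup of index at most $w(n)$. One can take
\[
w(3)=288,\qquad w(4)=248\,832.
\]
\end{theorem}

This is an analog of Conjecture~\ref{conj:Rong}, with a weaker curvature assumption and an additional structure. We do not prove Conjecture~\ref{conj:Rong} itself.

\subsection{Abelian subgroups}

S.-S.\,Chern asked whether every abelian subgroup of the fundamental group of a closed manifold of positive sectional curvature is cyclic. Counterexamples containing $(\ZZ/2\ZZ)^2$ and $(\ZZ/3\ZZ)^2$ were found in~\cite{Shankar} and~\cite{GS}. As far as we know, it is open whether $(\ZZ/p\ZZ)^2$ can occur for a prime $p\ge 5$, and whether the rank can be arbitrarily large. For Sasakian manifolds of positive Ricci curvature we answer both questions and keep track of the dimension. Put
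\[
\tau_m=\prod_{p\ \text{prime}}p^{\lfloor m/(p-1)\rfloor}.
\]

\begin{theorem}\label{thm:abelian}
Let $n\ge 3$.
\begin{enumerate}
\item[(i)] Let $M$ be a closed Sasakian manifold of dimension $2n-1$ and positive Ricci curvature. Then every abelian subgroup of $\pi_1(M)$ has a cyclic subgroup of index dividing $\tau_{n-1}$. In particular, if $(\ZZ/p\ZZ)^r\subset\pi_1(M)$, then
\[
n\ge (p-1)(r-1)+1.
\]
\item[(ii)] For every prime $p\le n$ there is a closed Sasaki--Einstein manifold of dimension $2n-1$ with fundamental group $(\ZZ/p\ZZ)^2$.
\end{enumerate}
\end{theorem}

Thus $(\ZZ/p\ZZ)^2$ occurs in dimension $2n-1\ge 5$ exactly when $p\le n$. The next theorem shows that the inequality in~(i) has the right order of growth in~$r$.

\begin{theorem}\label{thm:rank}
Let $p$ be a prime, let $r\ge 1$, and let
\[
n\ge 2^{30}p^{21}(r+18).
\]
Then there is a closed Sasakian manifold of dimension $2n-1$ and positive Ricci curvature with fundamental group $(\ZZ/p\ZZ)^r$.
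\end{theorem}

\begin{corollary}\label{cor:growth}
For a fixed prime $p$, the largest $r$ such that $(\ZZ/p\ZZ)^r$ occurs in dimension $2n-1$ lies between two positive multiples of $n$. The least possible value of $w(n)$ grows at least exponentially.
\end{corollary}

The upper bounds in Theorems~\ref{thm:cyclic} and~\ref{thm:abelian} are short consequences of known fixed point theorems for rationally connected varieties. Most of the work goes into Theorem~\ref{thm:rank}.

\smallskip
The fixed point theorems are collected in~\S\ref{sec:fixed}. In~\S\ref{sec:Sasaki} we pass from Sasakian manifolds to projective varieties and back. In~\S\ref{sec:Fano} we construct Fano varieties with suitable actions of elementary abelian groups. The theorems are deduced in~\S\ref{sec:proofs}.

\smallskip
\textbf{Notation and conventions.}
Manifolds are connected. Varieties are complex and projective. Actions of finite groups on varieties are allowed to have a kernel. The letter $p$ always denotes a prime, and $\zeta=\exp(2\pi\sqrt{-1}/p)$. We write line bundles additively when convenient.

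\section{Fixed points}\label{sec:fixed}

Throughout this section $V$ is a smooth rationally connected variety of dimension $m$. One has $H^i(V,\OO_V)=0$ for $i>0$. Hence $\chi(\OO_V)=1$, and by the holomorphic Lefschetz formula every finite cyclic group acting on $V$ has a fixed point.

\subsection{Arbitrary groups}

The following theorem was proved by Yu.\,Prokhorov and C.\,Shramov assuming boundedness of terminal Fano varieties. The boundedness was later established by C.\,Birkar.

\begin{theorem}[{\cite[Theorem~4.2]{PS16}, \cite{Birkar}}]\label{thm:PS}
There is a constant $F(m)$, depending only on $m$, such that every finite subgroup of $\Aut(V)$ has a subgroup of index at most $F(m)$ that fixes a point of $V$.
\end{theorem}

In low dimensions we use explicit estimates.

\begin{theorem}[{\cite[\S3.3 and~\S1.2]{PS17}}]\label{thm:PS-explicit}
Let $G\subset\Aut(V)$ be a finite group. If $m=2$, then a subgroup of $G$ of index at most $288$ fixes a point. If $m=3$, then $G$ has an abelian subgroup of index at most $10\,368$.
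\end{theorem}

\subsection{Abelian groups}

For abelian $p$-groups one can use Chern numbers. This idea is due to O.\,Haution, J.\,Xu, and J.\,Koll\'ar and Z.\,Zhuang, see \cite{Haution}, \cite{Xu}, and~\cite{KZ}. We include a proof of the version that we need.

\begin{lemma}\label{lem:Todd}
Let $A$ be a finite abelian $p$-group acting on $V$. Then $A$ has an orbit whose length divides $p^{\lfloor m/(p-1)\rfloor}$.
\end{lemma}

\begin{proof}
Let $q$ be the smallest length of an orbit on $V$, and let $Y\to V$ be the bundle of complete flags in the tangent bundle. All orbit lengths are powers of $p$. So $q$ divides the length of every orbit on $Y$, and hence the degree of every invariant zero-cycle on $Y$.

Let $\Lambda$ be an $A$-linearized line bundle on $Y$, and let $\alpha$ be an invariant cycle. We claim that $c_1(\Lambda)\cap\alpha$ is represented by an invariant cycle. We may assume that $\alpha$ is the sum of the distinct translates of an irreducible subvariety $Z$. The stabilizer $A_Z$ is a finite abelian group, so it has an eigenvector in the space of rational sections of $\Lambda|_Z$. The divisor of this section is $A_Z$-invariant. The sum of its translates over $A/A_Z$ is the required cycle.

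Every Chern number of $V$ is the degree of an integral polynomial in the first Chern classes of the tautological line bundles on $Y$. By the claim, it is divisible by $q$. The $m$-th Todd polynomial becomes integral after multiplication by $\tau_m$, see~\cite[\S1.7]{Hirzebruch}. Therefore $q$ divides $\tau_m\chi(\OO_V)=\tau_m$.
\end{proof}

\begin{corollary}\label{cor:cyclic-stab}
Let a finite abelian group $A$ act on $V$ so that all stabilizers are cyclic. Then $A$ has a cyclic subgroup of index dividing $\tau_m$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:Todd}, the Sylow $p$-subgroup of $A$ has a cyclic subgroup of index dividing $p^{\lfloor m/(p-1)\rfloor}$. The product of these subgroups over all primes is cyclic.
\end{proof}

\section{Sasakian manifolds}\label{sec:Sasaki}

Let $(M,g)$ be a Sasakian manifold of dimension $2m+1$ with Reeb vector field $\xi$. The foliation generated by $\xi$ is transversally K\"ahler. Its transverse Ricci curvature $\Ric^T$ is related to the Ricci curvature of $g$ by
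\begin{equation}\label{eq:Ricci}
\Ric(\xi,\xi)=2m,\quad \Ric(\xi,v)=0,\quad \Ric(v,v)=\Ric^T(v,v)-2g(v,v)
\end{equation}
for $v\perp\xi$, see~\cite[\S7.3]{BG}.

\subsection{The space of orbits}

\begin{lemma}\label{lem:reduction}
Let $M$ be a closed Sasakian manifold of dimension $2m+1$ and positive Ricci curvature. Then $\pi_1(M)$ acts on a smooth rationally connected variety of dimension $m$ so that all stabilizers are cyclic.
\end{lemma}

\begin{proof}
A Sasakian structure on a closed manifold is a $C^\infty$-limit of Sasakian structures with periodic Reeb flow, see~\cite{Rukimbira} and~\cite[\S7.1]{BG}. Positivity of the Ricci curvature is an open condition, so we may assume that the Reeb flow on $M$ is periodic.

The group $G=\pi_1(M)$ is finite. Thus the universal cover $\tilde M$ is closed, and its Reeb flow defines a circle action that commutes with $G$. The space of orbits is a K\"ahler orbifold whose underlying space $E$ is a normal projective variety \cite[\S7.1]{BG}. Let $\Delta$ be its orbifold divisor. The pair $(E,\Delta)$ is klt. By~\eqref{eq:Ricci} the orbifold has positive Ricci curvature, so $-(K_E+\Delta)$ is ample. Hence $E$ is rationally connected by~\cite{Zhang}.

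The group $G$ acts on $E$ by automorphisms. The stabilizer of a point of $E$ acts by rotations on the corresponding circle in $\tilde M$. This action is free, so the stabilizer is cyclic. Now take an equivariant resolution $V\to E$. The stabilizer of a point of $V$ is contained in the stabilizer of its image, and is therefore cyclic.
\end{proof}

\subsection{Circle bundles}

\begin{definition}
Let a finite group $G$ act on a variety $V$. We call a $G$-linearized line bundle $L$ \emph{faithful} if the stabilizer of every point $P\in V$ acts faithfully on the fiber $L_P$.
\end{definition}

Equivalently, $G$ acts freely on the complement of the zero section. The following lemma is the usual Boothby--Wang construction, carried out equivariantly.

\begin{lemma}\label{lem:bundle}
Let a finite group $G$ act on a smooth Fano variety $V$ of dimension $m$. Let $L$ be an ample faithful line bundle such that $c_1(L)$ is indivisible in $H^2(V,\ZZ)$. Then $G$ is the fundamental group of a closed Sasakian manifold of dimension $2m+1$ and positive Ricci curvature. If $c_1(L)=c_1(V)$ and $V$ has a $G$-invariant K\"ahler--Einstein metric, then this manifold can be chosen Einstein.
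\end{lemma}

\begin{proof}
Choose a $G$-invariant K\"ahler form in $2\pi c_1(V)$. By Yau's theorem~\cite{Yau}, it is the Ricci form of a unique K\"ahler form $\omega\in 2\pi c_1(L)$. By uniqueness $\omega$ is invariant. Under the additional assumptions, take for $\omega$ the K\"ahler--Einstein form instead.

There is an invariant Hermitian metric on $L$ with curvature form $\omega$. Let $S$ be the unit circle bundle in $L^{-1}$. For each $\lambda>0$ it carries a $G$-invariant Sasakian structure with transverse K\"ahler form $\lambda\omega$. The transverse Ricci tensor does not depend on $\lambda$. So~\eqref{eq:Ricci} shows that $S$ has positive Ricci curvature for small $\lambda$. If $\omega$ is K\"ahler--Einstein, it also shows that $S$ is Einstein for a suitable $\lambda$.

The variety $V$ is simply connected. The boundary map
\[
\pi_2(V)=H_2(V,\ZZ)\longrightarrow\pi_1(S^1)
\]
is given by $\pm c_1(L)$, and thus is surjective. Hence $S$ is simply connected. Since $L$ is faithful, $G$ acts freely on $S$, and $S/G$ is the required manifold.
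\end{proof}

\section{Faithful line bundles on Fano varieties}\label{sec:Fano}

In this section the group is the additive group of a vector space over $\FF_p$. We first construct examples whose dimension is quadratic in the rank of the group. Then we fix one of them and use many copies of it to make the dimension linear, in the manner of concatenation of error-correcting codes.

\subsection{Diagonal complete intersections}

Let $\ell_1,\ldots,\ell_N$ be linear forms on $G=\FF_p^r$; repetitions and zero forms are allowed. Let $x\in G$ act on $\CC^N$ by the diagonal matrix with entries $\zeta^{-\ell_i(x)}$. For $1\le c\le N-2$, denote by
\[
Q=Q(\ell_1,\ldots,\ell_N;c)\subset\PP^{N-1}
\]
the $G$-invariant subscheme given by the equations
\[
\sum_{i=1}^N i^k z_i^p=0,\qquad 0\le k\le c-1.
\]

\begin{lemma}\label{lem:diagonal}
The scheme $Q$ is a smooth irreducible variety of dimension $N-c-1$ with anticanonical bundle $\OO_Q(N-pc)$. Suppose that $x\in G$ fixes a point of $Q$ and acts on the fiber of $\OO_Q(1)$ at this point by $\zeta^a$, where $a\in\FF_p$. Then $\ell_i(x)=a$ for at least $c+1$ indices $i$.
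\end{lemma}

\begin{proof}
Any $c$ columns of the matrix $(i^k)$ are linearly independent. So every point of $Q$ has at least $c+1$ non-zero coordinates, and the Jacobian matrix has rank $c$ at this point. Thus $Q$ is a smooth complete intersection of positive dimension, and the first assertion follows by adjunction.

A fixed point as in the second assertion is an eigenline of $x$ with eigenvalue $\zeta^{-a}$. Its $i$-th coordinate can be non-zero only if $\ell_i(x)=a$.
\end{proof}

\begin{example}\label{ex:rank-2}
Let $G=\FF_p^2$. If $p$ is odd, take $c=1$ and $p+1$ pairwise non-proportional non-zero forms. Then $Q$ is the Fermat hypersurface of degree $p$ in $\PP^p$. If $p=2$, take $c=2$ and the five forms
\[
x_1,\quad x_1,\quad x_2,\quad x_2,\quad x_1+x_2.
\]
Then $Q$ is a del Pezzo surface of degree $4$.

In both cases at most $c$ of the forms vanish at any non-zero $x$. So $\OO_Q(1)$ is faithful by Lemma~\ref{lem:diagonal}. It is the anticanonical bundle, and its class is indivisible since $Q$ contains a line. The variety $Q$ has a K\"ahler--Einstein metric by~\cite{Tian87} and~\cite{Tian90}. As $\Aut(Q)$ is finite, this metric is unique up to scaling~\cite{BM}, and hence $G$-invariant.
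\end{example}

\subsection{Products}

We need a standard counting argument from coding theory.

\begin{lemma}\label{lem:random}
Let $d\ge 0$ and $s\ge 1$ be integers, let $\delta>0$, and let $N$ be an integer such that
\[
N\ge\frac{(d+s)\log p}{2\delta^2}.
\]
Then there are linear maps $\varphi_1,\ldots,\varphi_N\colon\FF_p^d\to\FF_p^s$ such that
\[
\#\{i\mid \varphi_i(x)=y\}\le N(p^{-s}+\delta)
\]
for all non-zero $x\in\FF_p^d$ and all $y\in\FF_p^s$.
\end{lemma}

\begin{proof}
Choose the maps independently and uniformly at random. For fixed $x\ne 0$ and $y$, the events $\varphi_i(x)=y$ are independent and have probability $p^{-s}$. By Hoeffding's inequality~\cite{Hoeffding}, the required bound fails with probability at most
\[
\exp(-2N\delta^2)\le p^{-d-s}.
\]
There are fewer than $p^{d+s}$ pairs $(x,y)$.
\end{proof}

\begin{proposition}\label{prop:block}
For every $s\ge 1$ the group $\FF_p^s$ acts on a smooth Fano variety $B$ with a very ample faithful line bundle $L$ such that
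\[
-K_B\sim 2L,\qquad \dim B\le p^6s(s+1).
\]
\end{proposition}

\begin{proof}
Fix $1\le j\le s$ and put
\[
c_j=2p^5j,\qquad M_j=(p-1)c_j+2,\qquad \delta=\frac{1}{2p^2}.
\]
One has $M_j\ge c_j\ge 2p^4j\log p$. Since $c_j\ge 4$ and $M_j\le pc_j$, one also has
\[
M_j\Big(\frac1p+\delta\Big)\le c_j-\frac{c_j-2}{p}+\frac{c_j}{2p}\le c_j.
\]
So Lemma~\ref{lem:random} gives linear forms $\psi_1,\ldots,\psi_{M_j}$ in $x_1,\ldots,x_{j-1}$ with the following property: at a non-zero point of $\FF_p^{j-1}$, no value is taken by more than $c_j$ of them. For $j=1$ these forms are zero. Put
\[
Q_j=Q\big(x_j+\psi_1,\ldots,x_j+\psi_{M_j},\underbrace{0,\ldots,0}_{c_j};\,c_j\big).
\]
The number of forms is $pc_j+2$. Hence the anticanonical bundle of $Q_j$ is $\OO_{Q_j}(2)$, and
\[
\dim Q_j=M_j-1\le 2p^6j.
\]

Suppose that $x=(x_1,\ldots,x_s)$ fixes a point of $Q_j$ and acts on the fiber of $\OO_{Q_j}(1)$ by $\zeta^a$. If $(x_1,\ldots,x_{j-1})\ne 0$, then every non-zero value is taken by at most $c_j$ of the forms, so $a=0$ by Lemma~\ref{lem:diagonal}. If $(x_1,\ldots,x_{j-1})=0$, then every value other than $x_j$ is taken by at most $c_j$ of the forms, so $a=x_j$. In particular, $a$ does not depend on the fixed point.

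Let $B=Q_1\times\ldots\times Q_s$, and let $L$ be the exterior tensor product of the bundles $\OO_{Q_j}(1)$. Let $x\ne 0$, and let $x_j$ be its first non-zero coordinate. At a fixed point of $x$, only the $j$-th factor contributes to the action on the fiber of $L$. So $x$ acts there by $\zeta^{x_j}\ne 1$, and $L$ is faithful. The other assertions follow from the corresponding properties of the factors.
\end{proof}

\subsection{Projective bundles}

\begin{proposition}\label{prop:linear}
For every $r\ge 1$ the group $G=\FF_p^r$ acts on a smooth Fano variety $V$ with an ample faithful line bundle, where
\[
\dim V\le 2^{30}p^{21}(r+18)-2.
\]
\end{proposition}

\begin{proof}
Let $B$ and $L$ be given by Proposition~\ref{prop:block} for $s=18$. Put $e=\dim B+1$. Then
\[
e\le 342p^6+1\le 2^9p^6,\qquad 4pe\le 2^{11}p^7\le p^{18}.
\]
Put
\[
t=4p^2e(r+18),\qquad c=et,\qquad N=2pc=8p^3e^2(r+18).
\]
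Apply Lemma~\ref{lem:random} with $d=r$, $s=18$, and $\delta=1/(4pe)$. Since $p^{-18}\le\delta$ and $2N\delta=t$, we get linear maps $\varphi_1,\ldots,\varphi_N\colon G\to\FF_p^{18}$ such that for every $x\ne 0$ the set
\[
I(x)=\{i\mid\varphi_i(x)=0\}
\]
has at most $t$ elements.

Let $G$ act on the $i$-th factor of $B^N$ through $\varphi_i$, and let $L_i$ be the pull-back of $L$ from this factor. Denote by $\pi\colon Y\to B^N$ the bundle of lines in $\bigoplus L_i^{-1}$, and by $H$ the dual of the tautological line bundle. We keep the notation $L_i$ for the pull-backs to $Y$. One has $\dim Y=Ne-1$ and
\begin{equation}\label{eq:KY}
-K_Y\sim NH-\sum L_i-\pi^*K_{B^N}\sim NH+\sum L_i.
\end{equation}

The projection of the tautological line to the $i$-th summand is a $G$-invariant section $z_i$ of $H-L_i$. Choose a basis of $H^0(B,L)$ that consists of eigenvectors of $\FF_p^{18}$. For a member $\sigma$ of this basis, let $\sigma_i$ be the corresponding section of $L_i$. The sections $\sigma_iz_i$ of $H$ have no common zeros, so they define a morphism $h$ from $Y$ to a projective space.

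The morphism $h$ embeds every fiber of $\pi$ linearly. Hence $(\pi,h)$ is a finite morphism, and
\begin{equation}\label{eq:ample}
aH+b\sum L_i\quad\text{is ample for all } a,b>0.
\end{equation}
On the open set where all $z_i$ are non-zero, the $i$-th group of coordinates of $h$ determines the point of the $i$-th factor $B$, because $L$ is very ample. So $h$ is injective on this open set.

Let $f$ be the morphism defined by the sections $(\sigma_iz_i)^p$ of $pH$. It is the composition of $h$ with a finite morphism, so $\dim f(Y)=\dim Y$. These sections are $G$-invariant.

For a subset $I\subset\{1,\ldots,N\}$, let $Y_I\subset Y$ be given by $z_i=0$ for all $i\notin I$. Then $Y_\varnothing$ is empty. For $I\ne\varnothing$, the restriction of $f$ to $Y_I$ factors through the bundle of lines in $\bigoplus_{i\in I}L_i^{-1}$ over $B^I$. Therefore
\[
\dim f(Y_I)\le e|I|-1<c\qquad\text{if } |I|\le t.
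\]
Let $\Pi$ be a general linear subspace of codimension $c$, and put $V=f^{-1}(\Pi)$. Then $V$ is $G$-invariant and is disjoint from $Y_{I(x)}$ for every $x\ne 0$. Since $c<\dim f(Y)$, Bertini's theorems show that $V$ is smooth and irreducible. By~\eqref{eq:KY} and adjunction,
\[
-K_V\sim\Big((N-pc)H+\sum L_i\Big)\Big|_V.
\]
Here $N-pc=pc>0$, so $V$ is a Fano variety by~\eqref{eq:ample}. Its dimension is $Ne-1-c\le Ne-2$, and
\[
Ne=8p^3e^3(r+18)\le 2^{30}p^{21}(r+18).
\]

It remains to check that the ample line bundle
\[
\mathcal L=\Big(H+p\sum L_i\Big)\Big|_V
\]
is faithful. Suppose that $x\ne 0$ fixes a point $P\in V$ and acts trivially on $\mathcal L_P$. Since $x$ has order $p$, it acts trivially on the fibers of $pL_i$, and hence on $H_P$. Thus the line in $\bigoplus (L_i^{-1})_{\pi(P)}$ that corresponds to $P$ consists of vectors fixed by $x$. If $\varphi_i(x)\ne 0$, then $x$ acts non-trivially on the $i$-th summand, because $L$ is faithful. So $P\in Y_{I(x)}$, which is a contradiction.
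\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $G$ be the fundamental group. By Lemma~\ref{lem:reduction}, it acts with cyclic stabilizers on a smooth rationally connected variety $V$ of dimension $n-1$. Let $\bar G$ be its image in $\Aut(V)$. If a subgroup of $\bar G$ fixes a point, then its preimage in $G$ is a cyclic subgroup of the same index. So by Theorem~\ref{thm:PS} we can take $w(n)=F(n-1)$, and by Theorem~\ref{thm:PS-explicit} we can take $w(3)=288$.

Suppose that $n=4$. By Theorem~\ref{thm:PS-explicit} there is an abelian subgroup $\bar A\subset\bar G$ of index at most $10\,368$. Its stabilizers on $V$ are cyclic. By Corollary~\ref{cor:cyclic-stab}, it has a cyclic subgroup of index dividing $\tau_3=24$. This cyclic group fixes a point of $V$. Hence we can take
\[
w(4)=24\cdot 10\,368=248\,832.\qedhere
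\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(i)]
The first assertion follows from Lemma~\ref{lem:reduction} and Corollary~\ref{cor:cyclic-stab}. The index of any cyclic subgroup of $(\ZZ/p\ZZ)^r$ is divisible by $p^{r-1}$. This gives $r-1\le (n-1)/(p-1)$.
\end{proof}

\subsection{Examples and concluding remarks}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(ii)]
Let $Q$ be as in Example~\ref{ex:rank-2}. Since $n\ge\max(p,3)$, the number $k=n-1-\dim Q$ is non-negative. Let $\FF_p^2$ act trivially on $\PP^k$. The line bundle $\OO_Q(1)\boxtimes\OO_{\PP^k}(k+1)$ on $Q\times\PP^k$ is faithful and anticanonical, and its class is indivisible. The product has an invariant K\"ahler--Einstein metric. Now apply Lemma~\ref{lem:bundle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $V$ and $\mathcal L$ be given by Proposition~\ref{prop:linear}. Then $k=n-1-\dim V\ge 1$. Let $\FF_p^r$ act trivially on $\PP^k$. The line bundle $\mathcal L\boxtimes\OO_{\PP^k}(1)$ on the Fano variety $V\times\PP^k$ is ample and faithful. Its class is indivisible, since it has degree $1$ on a line in $\PP^k$. Now apply Lemma~\ref{lem:bundle}.
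\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Lens spaces show that $r=1$ occurs in every dimension $2n-1\ge 3$. So the first assertion follows from Theorems~\ref{thm:abelian}(i) and~\ref{thm:rank}. For large $n$, apply Theorem~\ref{thm:rank} with $p=2$ and $r=\lfloor 2^{-51}n\rfloor-18$. This gives $w(n)\ge 2^{r-1}$.
\end{proof}

\begin{remark}
In Theorems~\ref{thm:cyclic} and~\ref{thm:abelian}(i) it is enough to assume that $\Ric>-2g$. By~\eqref{eq:Ricci} this condition implies that $\Ric^T>0$, and shrinking the transverse metric then gives a Sasakian metric of positive Ricci curvature. In particular, both results hold for Sasakian manifolds of non-negative Ricci curvature.
\end{remark}

\begin{remark}
For $n\ge 5$ our proof does not give an explicit value of $w(n)$, because it relies on boundedness of Fano varieties. We have not tried to optimize the constant in Theorem~\ref{thm:rank}. We do not know whether the manifolds in that theorem can be chosen Einstein.
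\end{remark}

\end{document}
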